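\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inrad}{Inrad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A barrier proof of Charron's lower bounds for the inner radius of nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charron proved that on a closed manifold of dimension $d$, a nodal domain of a Laplace eigenfunction with eigenvalue $\lambda$ contains the ball of radius $c\lambda^{-1/2}(\log\log\lambda)^{-1/2}$ (if $d=3$) or $c\lambda^{-1/2}(\log\lambda)^{\frac{3-d}{2}}$ (if $d\geq4$) around each of its extremal points. We give a short proof of this theorem. Apart from the classical doubling and gradient estimates, it needs only the maximum principle, applied to one explicit barrier, and the pigeonhole principle. It uses no capacity, rearrangements, heat kernels or Remez-type inequality.
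\end{abstract}

\maketitle

\section{Introduction and main result}

Consider a smooth closed Riemannian manifold $(M,g)$ of dimension $d$ and a real eigenfunction $\phi_\lambda$, so that $-\Delta\phi_\lambda=\lambda\phi_\lambda$ with $\Delta=\operatorname{div}_g\nabla_g$ and $\lambda>0$. The components of $\{\phi_\lambda\neq0\}$ are its nodal domains. For a nodal domain $\Omega_\lambda$, we write $\Inrad(\Omega_\lambda)$ for the supremum of the radii of the geodesic balls it contains.

One always has $\Inrad(\Omega_\lambda)\leq C(g)\lambda^{-1/2}$ \cite{BM,Br}, and on surfaces there is a matching lower bound \cite{Man1}. For $d\geq3$, the first lower bounds lost a power of $\lambda$ \cite{Geo,Man1,Man2}. Charron and Mangoubi \cite{CM} reduced the loss to $(\log\lambda)^{\frac{d-2}{2}}$. Charron \cite{Ch} showed that some loss is unavoidable, and proved the following improvement.

The purpose of this paper is to give a simpler proof of it.

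\begin{theorem}[{\cite[Theorem 1.1]{Ch}}]\label{thm:main}
Suppose that $d\geq3$. There is $c=c(g)>0$ such that, for every nodal domain $\Omega_\lambda$ and every point $x_0\in\Omega_\lambda$ with $|\phi_\lambda(x_0)|=\max_{\Omega_\lambda}|\phi_\lambda|$, the domain $\Omega_\lambda$ contains the geodesic ball with center $x_0$ and radius
\begin{align*}
&c\,\lambda^{-1/2}(\log\log\lambda)^{-1/2} &&\text{if } d=3 \text{ and } \lambda>e,\\
&c\,\lambda^{-1/2}(\log\lambda)^{\frac{3-d}{2}} &&\text{if } d\geq4 \text{ and } \lambda>1.
\end{align*}
In particular, these radii are lower bounds for $\Inrad(\Omega_\lambda)$.
\end{theorem}

The restrictions on $\lambda$ only serve to make the logarithms positive.

The proof in \cite{Ch} combines the doubling bound of Donnelly and Fefferman \cite{DF} with four further ingredients:
\begin{enumerate}
\item the capacity estimate of Georgiev and Mukherjee \cite{GM,CM}, proved by heat flow;
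\item the monotonicity of capacity under spherical and Steiner rearrangements \cite{Sa};
\item estimates for the capacity of thin cylinders \cite{PS};
\item the Remez-type inequality of Logunov and Malinnikova \cite{LM}.
\end{enumerate}
We use none of the four. The first three are replaced by one application of the maximum principle (Lemma \ref{lem:barrier}). The barrier is the potential of $n$ point charges, and the two cases of the theorem reflect whether or not $\sum j^{2-d}$ converges. The fourth is replaced by a short induction (Proposition \ref{prop:key}), which uses the same barrier with a single charge. The point is to ask of a small ball only that it contain \emph{one point} where $\phi_\lambda|_{\Omega_\lambda}$ is not small, so that no measure or capacity ever has to be estimated.

Several ideas come from earlier work. The overall plan is that of \cite{CM}: a large value of $|\phi_\lambda|$ near $x_0$ forces doubly exponential growth, as in Domar's argument \cite{Do}, and this contradicts \cite{DF}. The gain from treating together balls that lie in different annuli is the idea of \cite{Ch}. Barriers made of potentials are the classical tool in Landis's growth lemma \cite{La}, and comparison at a maximum point of the nodal domain appears in \cite{Man1,GM}. Induction by halving a doubling index comes from \cite{LM}; see also \cite{TWZ} for nested cubes along which the sum of the frequencies is controlled.

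\section{Notation and tools}

\subsection{Notation}
\begin{itemize}
\item We assume that $M$ is connected and $d\geq3$. All constants depend only on $(M,g)$. The value of $C$ may vary; constants with any other name are fixed.

\item We write $\phi=\phi_\lambda$ and $\Omega=\Omega_\lambda$, and normalize $\phi(x_0)=1$. We set $w=\phi$ on $\Omega$ and $w=0$ elsewhere. Then $w$ is continuous, $0\leq w\leq1=w(x_0)$, and $\Omega=\{w>0\}$.

\item $B(x,r)$ is the closed geodesic ball, and $S(x,r)=\max_{B(x,r)}|\phi|$. For $r>0$ this is positive, by unique continuation.

\item For a continuous function $f$ with $f(x)\neq0$, we measure the growth of $f$ from the point $x$ by
\[
G_f(x,r)=\log\frac{\max_{B(x,r)}|f|}{|f(x)|}.
\]

\item We put $\sigma_n=\sum_{j=1}^n j^{2-d}$. Thus $\sigma_n\leq1+\log n$ if $d=3$, and $\sigma_n\leq2$ if $d\geq4$.

\item The radius $r_0=r_0(g)$ is smaller than the injectivity radius, and small enough for the statements of Section \ref{sub:tools} to hold. Since the positive eigenvalues are bounded away from $0$, we can fix $a=a(g)\in(0,\frac12]$ such that
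\[
r_\lambda:=a\lambda^{-1/2}\leq r_0/4\quad\text{for every eigenvalue }\lambda>0.
\]
\end{itemize}

\subsection{Eigenfunctions and elliptic estimates}\label{sub:tools}

We quote two classical doubling estimates. The first is global.

\begin{theorem}[{\cite[Theorem 4.2]{DF}}]\label{thm:DF}
There is $C_{DF}$ such that $S(x,2r)\leq e^{C_{DF}\sqrt\lambda}\,S(x,r)$ for all $x\in M$ and $0<r\leq r_0/2$.
\end{theorem}

The second is the almost monotonicity of growth rates, due to Garofalo and Lin \cite{GL}, in its form for eigenfunctions.

\begin{theorem}[{\cite[Theorem 3.2]{Man3}}]\label{thm:GL}
For all $x\in M$ and $0<r\leq s\leq r_0/8$,
\[
\frac{S(x,3r)}{S(x,2r)}\leq Ce^{Cs\sqrt\lambda}\left(\frac{S(x,8s)}{S(x,3s)}\right)^{C}.
\]
\end{theorem}

\begin{corollary}\label{cor:local}
There are $C_1\geq1$ and $\kappa\in(0,\frac18]$ with the following property. If $0<t\leq r_\lambda$, $\beta\geq1$ and $G_\phi(y,t)\leq\beta$, then
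\begin{align}
S(x,\rho)&\geq(\rho/t)^{C_1\beta}\,|\phi(y)| &&\text{for all } x\in B(y,t/4) \text{ and } 0<\rho\leq t/4,\label{eq:three}\\
|\phi|&\geq|\phi(y)|/2 &&\text{on } B(y,\kappa e^{1-\beta}t).\label{eq:grad}
\end{align}
\end{corollary}

\begin{proof}
Take $s=t/12$ in Theorem \ref{thm:GL}. Since $y\in B(x,3s)$ and $B(x,8s)\subset B(y,t)$, we have $S(x,8s)\leq e^\beta S(x,3s)$. Hence $S(x,\tau)\leq e^{C\beta}S(x,2\tau/3)$ for all $0<\tau\leq t/4$. Starting from $|\phi(y)|\leq S(x,t/4)$, at most $\log_{3/2}(t/\rho)$ applications of this inequality give \eqref{eq:three}.

Since $\lambda t^2\leq1$, the interior gradient estimate \cite[Theorem 6.2]{GT} gives $|\nabla\phi|\leq Ct^{-1}S(y,t)\leq Ct^{-1}e^\beta|\phi(y)|$ on $B(y,t/2)$. This implies \eqref{eq:grad} if $\kappa$ is small.
\end{proof}

Finally, the function $\varrho=\dist(\cdot,y)$ satisfies $\Delta\varrho=\frac{d-1}{\varrho}+O(\varrho)$, uniformly in $y$. Therefore
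\begin{equation}\label{eq:dist}
\Delta(\varrho^2)\geq2\quad\text{for }\varrho\leq r_0,\qquad
\Delta(\varrho^{2-d})\geq-C\varrho^{2-d}\quad\text{for }0<\varrho\leq r_0.
\end{equation}
For $0<r\leq r_\lambda$, the two functions $\pm\phi+\lambda S(y,r)\varrho^2$ are thus subharmonic in $B(y,r)$. As $\lambda r^2\leq\frac14$, the maximum principle gives
\begin{equation}\label{eq:max}
S(y,r)\leq2\max_{\partial B(y,r)}|\phi|.
\end{equation}

\section{Locating points of the nodal domain using a barrier}

We first show that near a point where $w$ is almost maximal, $w$ cannot be small on every ball of a long chain.

\begin{lemma}\label{lem:barrier}
There is $c_1>0$ with the following property. Let $x\in\Omega$ and $0<\rho\leq r\leq r_\lambda$, and let $y_1,\dots,y_n\in B(x,r)$ satisfy $\dist(y_i,y_j)\geq|i-j|\rho$. Suppose that for some $\eta\in[0,1]$,
\begin{equation}\label{eq:hyp}
\max_{B(x,3r)}w\leq(1+\eta)\,w(x)\qquad\text{and}\qquad
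\eta+\lambda r^2\leq c_1\frac{n}{\sigma_n}\Big(\frac\rho r\Big)^{d-2}.
\end{equation}
Then $w>w(x)/2$ at some point of $\bigcup_jB(y_j,\rho)$.
\end{lemma}

\begin{proof}
Suppose not. Put $v=w/w(x)$ and
\[
D=\{z:\ \dist(z,x)<3r,\ v(z)>\tfrac12\},\qquad
V(z)=\frac1{4\sigma_n}\sum_{j=1}^n\Big(\frac{\rho}{3\dist(z,y_j)}\Big)^{d-2}.
\]
Then $D$ is open, $x\in D\subset\Omega$, and $\overline D$ is at distance at least $\rho$ from every $y_j$.

Let $z\in\overline D$, and let $y_i$ be nearest to $z$ among the $n$ points. For every $j$,
\[
\dist(z,y_j)\geq\max\{\rho,\tfrac12\dist(y_i,y_j)\}\geq\tfrac13(1+|i-j|)\rho.
\]
Since $\sum_j(1+|i-j|)^{2-d}\leq2\sigma_n$, we get $V\leq\frac12$ on $\overline D$. If $\dist(z,x)=3r$, then $\dist(z,y_j)\geq2r\geq2\dist(x,y_j)$ for every $j$, so that $V(z)\leq V(x)/2$.

In $D$ we have $\Delta v=-\lambda v\geq-2\lambda$ and, by \eqref{eq:dist}, $\Delta V\geq-C$. As $\lambda$ is bounded away from $0$, there is $C_2\geq1$ such that
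\[
H=v+V+C_2\lambda\dist(\cdot,x)^2
\]
satisfies $\Delta H>0$ in $D$. Hence $H(x)\leq H(z)$ for some $z\in\partial D$. Either $v(z)=\frac12$, and then $v(z)+V(z)\leq1$; or $\dist(z,x)=3r$, and then $v(z)+V(z)\leq1+\eta+V(x)/2$. In both cases,
\[
1+V(x)=H(x)\leq1+\eta+\tfrac12V(x)+9C_2\lambda r^2.
\]
Using $\dist(x,y_j)\leq r$, we conclude that
\[
\frac{n}{4\sigma_n}\Big(\frac{\rho}{3r}\Big)^{d-2}\leq V(x)\leq18C_2(\eta+\lambda r^2).
\]
This contradicts \eqref{eq:hyp} if $c_1<3^{2-d}/(72C_2)$.
\end{proof}

\section{Growth of $\phi_\lambda$ in small balls that meet the nodal domain}

Growth can always be reduced by passing to a well-chosen smaller ball.

\begin{lemma}\label{lem:pigeon}
Let $f$ be continuous with $f(x)\neq0$, let $r>0$, and let $k\geq1$ be an integer. There is a point $y$ such that
\[
B(y,r/k)\subset B(x,r),\qquad|f(y)|\geq|f(x)|,\qquad G_f(y,r/k)\leq G_f(x,r)/k.
\]
\end{lemma}

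\begin{proof}
Let $F_j=\max_{B(x,jr/k)}|f|$ for $0\leq j\leq k$. The $k$ numbers $\log(F_{j+1}/F_j)$ add up to $G_f(x,r)$, so one of them is at most $G_f(x,r)/k$. For that $j$, take $y\in B(x,jr/k)$ with $|f(y)|=F_j$, and note that $B(y,r/k)\subset B(x,(j+1)r/k)$.
\end{proof}

Applying this lemma alternately to $w$ and to $\phi$, we show that $\phi$ can be large close to $\Omega$ only where it grows fast.

\begin{proposition}\label{prop:key}
There is $K\geq1$ with the following property. Let $0<t\leq r_\lambda$ and $\beta\geq1$. Suppose that
\begin{equation}\label{eq:config}
G_\phi(y,t)\leq\beta\qquad\text{and}\qquad
\max_{B(y,t)}w\leq4w(z)\ \text{ for some } z\in\Omega\cap B(y,\kappa t).
\end{equation}
Then $\log|\phi(y)|\leq K\beta$.
\end{proposition}

\begin{proof}
Fix an integer $k=k(g)\geq2$ so large that, with $A=C_1\log(48k^d)$,
\begin{equation}\label{eq:k}
A+1\leq\frac k2\qquad\text{and}\qquad 4k^{-d}\leq c_1\Big(\frac{\kappa}{2k}\Big)^{d-2}.
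\end{equation}
We prove by induction that $\log|\phi(y)|\leq2A\beta$ whenever $\beta\in\{1,2,4,\dots\}$. Rounding $\beta$ up to a power of $2$ then gives the proposition with $K=4A$.

If $\beta=1$, then \eqref{eq:grad} gives $|\phi(y)|\leq2|\phi(z)|\leq2$, because $z\in\Omega$. Now let $\beta\geq2$. We construct a smaller ball that satisfies \eqref{eq:config} with $\beta/2$ in place of $\beta$.

\smallskip
\emph{Step 1: a ball in which $w$ is almost maximal at the center.}
We have $B(z,t/8)\subset B(y,t/4)$ and $G_w(z,t/8)\leq\log4$. Put $r=t/(24k^d)$. Lemma \ref{lem:pigeon}, applied to $w$ on $B(z,t/8)$ with the integer $k^d$, gives $x\in\Omega$ such that $B(x,3r)\subset B(y,t/4)$ and
\begin{equation}\label{eq:flat}
\max_{B(x,3r)}w\leq4^{1/k^d}w(x)\leq(1+3k^{-d})\,w(x).
\end{equation}

\emph{Step 2: a ball inside it in which $\phi$ grows slowly.}
By \eqref{eq:three} with $\rho=r/2$, there is $p\in B(x,r/2)$ with $|\phi(p)|\geq e^{-A\beta}|\phi(y)|$. Since $B(p,r/2)\subset B(x,r)\subset B(y,t)$, it follows that $G_\phi(p,r/2)\leq(A+1)\beta$. Put $t'=r/(2k)$. Lemma \ref{lem:pigeon}, applied to $\phi$ on $B(p,r/2)$ with the integer $k$, gives $y'$ such that
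\begin{equation}\label{eq:slow}
B(y',t')\subset B(x,r),\qquad|\phi(y')|\geq e^{-A\beta}|\phi(y)|,\qquad
G_\phi(y',t')\leq\frac{(A+1)\beta}{k}\leq\frac\beta2.
\end{equation}

\emph{Step 3: the new ball meets $\Omega$.}
We apply Lemma \ref{lem:barrier} with $n=1$, $y_1=y'$, $\rho=\kappa t'=\kappa r/(2k)$ and $\eta=3k^{-d}$. Condition \eqref{eq:hyp} follows from \eqref{eq:flat} and \eqref{eq:k}, because $\lambda r^2\leq(r/t)^2\leq k^{-d}$. We obtain $z'\in B(y',\kappa t')$ with $w(z')>w(x)/2$. In particular $z'\in\Omega$ and, by \eqref{eq:flat},
\[
\max_{B(y',t')}w\leq2w(x)\leq4w(z').
\]

Thus $(y',t',\beta/2)$ satisfies \eqref{eq:config}, and the induction hypothesis gives $\log|\phi(y')|\leq A\beta$. By \eqref{eq:slow}, $\log|\phi(y)|\leq2A\beta$.
\end{proof}

\section{Bounding $|\phi_\lambda|$ near $x_0$: proof of Theorem \ref{thm:main}}

Let $n$ be the least positive integer such that
\begin{equation}\label{eq:n}
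(1+1/K)^n>1+C_{DF}\sqrt\lambda.
\end{equation}
Define $r>0$ by
\begin{equation}\label{eq:r}
\lambda r^2=c_2\,\frac{n^{3-d}}{\sigma_n},\qquad c_2=\min\big\{a^2,\ c_1(\kappa/4)^{d-2}\big\}.
\end{equation}
Note that $r\leq r_\lambda$.

\begin{lemma}\label{lem:bounded}
We have $S(x_0,r/2)\leq e^{K+2}$.
\end{lemma}

\begin{proof}
Put $t=r/(4n)$. For $0\leq j\leq2n$, let $s_j=r/2+jt$ and $\ell_j=\log S(x_0,s_j)$. For $0\leq j<2n$, use \eqref{eq:max} to choose $y_j\in\partial B(x_0,s_j)$ with $\log|\phi(y_j)|\geq\ell_j-1$. Then $\dist(y_i,y_j)\geq|i-j|t$.

Call $j\in\{0,\dots,2n-1\}$ \emph{good} if $w>\frac12$ somewhere in $B(y_j,\kappa t)$. Any $n$ of the points $y_j$, listed in order, satisfy the hypotheses of Lemma \ref{lem:barrier} with $x=x_0$, $\rho=\kappa t$ and $\eta=0$. Indeed, $\rho/r=\kappa/(4n)$, so \eqref{eq:hyp} follows from $w\leq w(x_0)$ and \eqref{eq:r}. Hence any $n$ indices include a good one, and so at least $n$ of the $2n$ indices are good.

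Let $j$ be good. Since $B(y_j,t)\subset B(x_0,s_{j+1})$, we have $G_\phi(y_j,t)\leq\ell_{j+1}-\ell_j+1$. Since $w\leq1$, the second condition in \eqref{eq:config} also holds. Proposition \ref{prop:key} gives
\[
\ell_j-1\leq K(\ell_{j+1}-\ell_j+1).
\]
In terms of the nondecreasing sequence $m_j=\ell_j-K-1$, this says that $m_{j+1}\geq(1+1/K)m_j$ for every good $j$. If $m_0\geq1$, it follows from \eqref{eq:n} that
\[
\log\frac{S(x_0,r)}{S(x_0,r/2)}=m_{2n}-m_0\geq\big((1+1/K)^n-1\big)m_0>C_{DF}\sqrt\lambda,
\]
contrary to Theorem \ref{thm:DF}. Therefore $m_0<1$, that is, $\ell_0<K+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:bounded}, $G_\phi(x_0,r/2)\leq K+2$. By \eqref{eq:grad}, $\phi$ has no zero in the ball $B(x_0,\frac12\kappa e^{-K-1}r)$. This ball is connected, so it lies in $\Omega$.

It remains to estimate $r$. By \eqref{eq:n}, $n\leq C\log(2+\lambda)$. Since the spectrum is discrete, the eigenvalues greater than $e$ (respectively $1$) are bounded away from $e$ (respectively $1$). Consequently,
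\begin{align*}
n^{d-3}\sigma_n&\leq1+\log n\leq C\log\log\lambda &&\text{if } d=3 \text{ and } \lambda>e,\\
n^{d-3}\sigma_n&\leq2n^{d-3}\leq C(\log\lambda)^{d-3} &&\text{if } d\geq4 \text{ and } \lambda>1.
\end{align*}
Substituting into \eqref{eq:r} gives the stated radii.
\end{proof}

\end{document}
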